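\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\cL}{\mathcal L}
\newcommand{\tw}{\widetilde\omega}

\begin{document}
\title{When strategic feature collapse can be avoided}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When applicants differ widely in their ability to manipulate an application, optimal hiring rules based on a single report come to ignore that report. Qian and Yu (2026) call this \emph{strategic feature collapse}. We determine when collapse is unavoidable for an employer who may offer several manipulable tasks and may randomize her requirements. The answer depends on the range $[\alpha,\beta]$ of the elasticity of manipulation cost. Collapse occurs for all match values if and only if $\alpha=\beta$ or the \emph{logarithm} of ability also disperses, which never happens under location--scale growth. We bound the asymptotic value of every mechanism by a closed-form expression in these two elasticities. When two tasks have power costs with exponents $\alpha$ and $\beta$, and the second is sufficiently less sensitive to quality, a deterministic \emph{two-format} rule attains the bound for every distribution of ability. This rule sorts applicants exactly at any chosen quality threshold, although each task alone is worthless in the limit. For every technology, we also find the limiting optimal value when common improvements in ability outpace dispersion.
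\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An impressive application may come from a strong candidate or from a candidate who is good at using generative AI. \citet{QY} model this confusion as a screening problem with two private characteristics, latent quality and manipulation ability. They prove that, as manipulation ability disperses, no rule mapping a report into an admission probability can retain a nonvanishing gain over hiring on observable credentials. Their dual-track mechanism captures the gain that remains, which is at most of the order of the reciprocal of dispersion.

This raises a basic question. Is the information lost, or can a better hiring procedure recover it? An employer can let applicants choose between a written statement and a take-home assignment. She can also let them choose a track and then draw the requirement at random. We study the same market with these instruments. Every task is manipulable, and the effect of latent quality on the cost of every task vanishes in the limit.

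Our first main result characterizes collapse. Let $\alpha$ and $\beta$ be the smallest and largest elasticities of manipulation cost, across tasks and effort levels. Collapse occurs for all match values if and only if $\alpha=\beta$ or ability disperses on a logarithmic scale. Under location--scale growth the second condition always fails, so collapse is equivalent to all tasks having the same power cost. With any other technology, including a single task with a non-power cost, reports can retain a value that is bounded away from zero.

To see why elasticity matters, write an applicant's admission probability as her utility plus her cost. Applicants with equal ability and different qualities have almost equal utility. Incentive constraints then force them to have almost equal \emph{marginal returns to ability}. With a constant elasticity, this return determines cost, and therefore determines admission. With two elasticities, it does not. The employer can offer two options that give the same utility at every ability level but different admission probabilities. Ability is then irrelevant to the choice between them, and an arbitrarily small advantage in quality decides it.

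Our second main result solves the design problem to first order when two tasks have power costs and the more elastic one is sufficiently less sensitive to quality. The optimal value has a closed form for every distribution of ability, and a simple rule attains it. The less elastic task carries one hurdle for certain admission. The more elastic task carries a schedule of lower admission probabilities, which just compensates an applicant of threshold quality for giving up the hurdle. Participants above the threshold take the hurdle, and those below it take the schedule. No mechanism does asymptotically better, whatever lotteries or further tasks it uses. In an example, two tasks that are separately worthless recover about one third of the employer's gain from observing quality directly.

Our third main result covers every technology in the regime where common improvements outpace dispersion. The limiting value is given by a convex program in finitely many variables. For a single task with increasing elasticity, the program reduces to the choice of one effort level.

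\subsection{Related Literature}

The market, the anti-concentration condition and the notion of collapse are due to \citet{QY}. Their rules are our mechanisms with one task and no randomization over requirements, so our results do not contradict theirs. We extend their collapse theorem to all mechanisms when costs are isoelastic, and show that under location--scale growth it extends to no other smooth technology. Lemma~\ref{lem:compare} adapts their comparison of applicants with different abilities. The underlying two-dimensional model goes back to \citet{FK19}. \citet{FK22} and \citet{Ball} optimize over linear rules, the latter with several features.

Our class of mechanisms is that of \citet{PS24}, who apply the revelation principle of \citet{Myerson82} to costly falsification; see also \citet{PS22}. \citet{PS24} and \citet{LQ} identify environments in which random requirements are unnecessary. Using lotteries to screen through curvature is an old idea \citep{MR,MWZ}. Here lotteries make a second private characteristic irrelevant to the applicant's choice of track.

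Ordeals are compared by \citet{YDA} and combined with other instruments by \citet{Tok24,Tok25}. \citet{Hancart} studies the information in an agent's choice from a menu of tests. \citet{FK26} show that the elasticity of cost with respect to type governs the waste in one-dimensional signaling. In our problem the ratio of two such elasticities governs how much information survives. Lemma~\ref{lem:hurdle} is a version of the posted-price argument of \citet{Myerson81} that uses only downward constraints, in the spirit of \citet{Moore}.

Recent work on AI-assisted applications introduces evidence that resists manipulation \citep{Vaccari,Lam}. Our employer has no such evidence about latent quality.

\section{The Model}

\subsection{Applicants and match values}

A unit mass of applicants competes for a mass $\rho\in(0,1)$ of positions. In market $k$, an applicant has observable quality $Z$, latent quality $X$ and manipulation ability $\Theta_k>0$. The last two are private. Hiring her is worth $v(Z,X)$. Only the distribution of ability depends on $k$. A \emph{group} consists of the applicants with a given value $z$ of $Z$, and $\E[\,\cdot\mid z]$ conditions on $Z=z$.

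\begin{assumption}[Types and values]\label{ass:types}
$Z$ has a continuous, positive density on $\mathbb R$. Given $Z$, the variables $X$ and $\Theta_k$ are independent and have densities. The function $v$ is nondecreasing in $x$, $\E|v(Z,X)|<\infty$, and $m(z)\triangleq\E[v(z,X)\mid z]$ is continuous and strictly increasing.
\end{assumption}

Write $y_+=\max\{y,0\}$ and $y_-=(-y)_+$. Let $z_0$ satisfy $\Pr\{Z>z_0\}=\rho$ and put $\lambda_0=m(z_0)$. Hiring on observable quality yields $V^0\triangleq\E[m(Z)\ind{Z>z_0}]$. The function
\[
J(\lambda)\triangleq\lambda\rho+\E[(m(Z)-\lambda)_+]
\]
is convex and coercive. Its unique minimizer is $\lambda_0$, and $J(\lambda_0)=V^0$.

\subsection{Manipulation}

There are $n\ge1$ tasks. For type $(x,\theta)$, a report $r\in[-\infty,\infty)^n$ takes efforts
\[
u_i=\frac{(r_i-\kappa_ix)_+}{\theta}
\qquad\text{and costs}\qquad c(u)=\sum_{i=1}^n c_i(u_i).
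\]
The loadings satisfy $\kappa_i\ge0$ and $\kappa_1>0$. A task with $r_i=-\infty$ is skipped. Admission is worth one to every applicant, and there are no transfers. The technology of \citet{QY} has $n=1$.

\begin{assumption}[Manipulation cost]\label{ass:cost}
Each $c_i$ is strictly increasing, convex and $C^1$, with $c_i(0)=c_i'(0)=0$ and $c_i(1)=1$. It is $C^2$ on $(0,1]$, and for some $\gamma>1$ it satisfies $uc_i''(u)\le(\gamma-1)c_i'(u)$ there.
\end{assumption}

The condition $c_i(1)=1$ is a choice of units. Efforts above one will never be supplied, so costs in that range do not affect behavior. Unless stated otherwise we take $c_i$ to be linear above one, and we set it to zero at negative arguments. Define
\[
h(u)\triangleq\sum_iu_ic_i'(u_i),\qquad
p(u)\triangleq\sum_i\kappa_ic_i'(u_i),\qquad
L\triangleq\sum_i\kappa_ic_i'(1).
\]
Thus $h$ is the marginal return to log ability, and $p/\theta$ is the marginal return to quality. The extreme elasticities are
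\[
\alpha\triangleq\min_i\inf_{0<u\le1}\frac{uc_i'(u)}{c_i(u)},\qquad
\beta\triangleq\max_i\sup_{0<u\le1}\frac{uc_i'(u)}{c_i(u)}.
\]
We have $1\le\alpha\le\beta\le\gamma$, and $\alpha c\le h\le\beta c$ on $[0,1]^n$. The equality $\alpha=\beta$ holds exactly when every $c_i$ equals $u^\alpha$ on $[0,1]$.

\subsection{The screening game}

A \emph{contract} $(q,r)$ grants admission with probability $q$ in return for the report $r$. The employer commits to a menu of lotteries over contracts for each group. An applicant picks a lottery, sees the contract drawn, and either accepts it or withdraws. Withdrawal counts as the contract with $q=0$ and all tasks skipped. Accepted contracts therefore have $c(u)\le q\le1$.

A \emph{mechanism} consists of these menus and a measurable optimal plan for every type $(z,x,\theta)$. It is a \emph{rule} if all its lotteries are degenerate. In the menus we construct, payoffs are continuous and choices can be confined locally to compact sets, so measurable optimal plans exist.

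Fix a group. Let $A(x,\theta)$, $C(x,\theta)$, $H(x,\theta)$ and $S(x,\theta)$ be the expectations of $q$, $c(u)$, $h(u)$ and $p(u)$ under the plan of type $(x,\theta)$. Her utility is $B=A-C$, and $0\le C\le A\le1$. A bar denotes an average over ability, as in $\bar A(x)=\E[A(x,\Theta_k)\mid z]$. Any type can \emph{imitate} another by choosing her lottery and copying her acceptance decisions.

A mechanism is \emph{feasible} if $\E[A]=\rho$. For $\sigma\in\{0,1\}$, let
\[
W_k^\sigma\triangleq\sup\bigl\{\E[v(Z,X)A-\sigma C]:\text{ the mechanism is feasible}\bigr\}.
\]
The social objective is $\sigma=1$ and the private employer's objective is $\sigma=0$. Clearly $W_k^\sigma\ge V^0$. \emph{Collapse} means that $W_k^\sigma\to V^0$.

Given a shadow price $\lambda$ for positions, put $w=v(z,X)-\lambda$ and
\[
\mu\triangleq m(z)-\lambda,\qquad P\triangleq\E[(w-\sigma)_+\mid z],\qquad N\triangleq\E[(w-\sigma)_-\mid z].
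\]
Then $P-N=\mu-\sigma$. By conditional independence, the payoff from group $z$ is
\begin{equation}\label{eq:L}
\cL(z,\lambda)\triangleq\E[wA-\sigma C\mid z]=\E[w\bar B(X)+(w-\sigma)\bar C(X)\mid z].
\end{equation}

\begin{lemma}[Pricing capacity]\label{lem:capacity}
Let $\mathcal M$ be a class of mechanisms that includes admitting everyone and rejecting everyone. Suppose it is closed under using one member on a Borel set of groups and another elsewhere. Then the supremum of the objective over feasible members of $\mathcal M$ equals
\[
\min_\lambda\Bigl\{\lambda\rho+\sup_{\mathcal M}\E[\cL(Z,\lambda)]\Bigr\}.
\]
The minimizers lie in a bounded set that does not depend on $k$.
\end{lemma}

\begin{proof}
Since $Z$ is atomless, Lyapunov's convexity theorem shows that the attainable pairs $(\E[A],\E[vA-\sigma C])$ form a convex set. The best value is thus a finite concave function of capacity on $[0,1]$. A supergradient at $\rho$ gives the formula. Any minimizer satisfies $J(\lambda)\le\E|v|$, because $\mathcal M$ contains all cutoff rules in $Z$.
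\end{proof}

\subsection{Absolute and relative dispersion}

For $d>0$, define the concentration functions of ability and of its logarithm:
\begin{align*}
\omega_k(d\mid z)&\triangleq\sup_a\Pr\{a\le\Theta_k\le a+d\mid z\},\\
\tw_k(d\mid z)&\triangleq\sup_a\Pr\{a\le\log\Theta_k\le a+d\mid z\}.
\end{align*}

\begin{assumption}[Anti-concentration]\label{ass:anti}
$\E[\omega_k(d\mid Z)]\to0$ for every $d>0$.
\end{assumption}

This is the hypothesis of the collapse theorem of \citet{QY}. We say that ability \emph{disperses in relative terms} if, in addition, $\E[\tw_k(d\mid Z)]\to0$ for every $d>0$. Assumptions~\ref{ass:types}--\ref{ass:anti} are maintained throughout.

\section{First-Order Behavior: A Dichotomy}

\subsection{When collapse occurs}

\begin{theorem}[Collapse dichotomy]\label{thm:dichotomy}
Fix the technology, the type distributions, $\rho$ and $\sigma$. Then $W_k^\sigma\to V^0$ for every match-value function $v$ if and only if $\alpha=\beta$ or ability disperses in relative terms.
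\end{theorem}

The theorem follows from an upper and a lower bound. To state the first, let $G\triangleq(1-\alpha/\beta)N-\sigma$ and define
\begin{align}
\Psi_k(z,\lambda)&\triangleq\sup_{\theta_0\in[0,\infty]}
\E\left[\left(\mu+G\left(\frac{\theta_0}{\Theta_k}\right)^{\alpha}\right)\ind{\Theta_k\ge\theta_0}\,\middle|\,z\right],\label{eq:Psi}\\
V_k^\sigma&\triangleq\inf_\lambda\{\lambda\rho+\E[\Psi_k(Z,\lambda)]\}.\notag
\end{align}
The choices $\theta_0=0$ and $\theta_0=\infty$ give the values $\mu$ and $0$.

\begin{proposition}[Elasticity bound]\label{prop:upper}
$W_k^\sigma\le V_k^\sigma+o(1)$.
\end{proposition}

Formula \eqref{eq:Psi} describes a hurdle that costs an applicant $(\theta_0/\Theta_k)^\alpha$. Each unit of this cost lets the employer withhold $1-\alpha/\beta$ units of admission from the applicants she does not want. The coefficient $G$ is the net value of doing so.

\begin{proposition}[Gain from lotteries]\label{prop:lower}
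If $\alpha<\beta$, there are constants $\delta,\Delta>0$, depending only on the technology, such that
\[
W_k^\sigma\ge\inf_\lambda\Bigl\{J(\lambda)+\E\bigl[(\xi_k(Z)-|m(Z)-\lambda|-\sigma)_+\bigr]\Bigr\}-o(1),
\]
where $\xi_k(z)\triangleq\Delta\,\tw_k(\delta\mid z)\,\E[(v(z,X)-m(z))_+\mid z]$.
\end{proposition}

The mechanism behind this bound asks applicants to declare their ability and choose between two lotteries over requirements. The lotteries have equal means of $h$, but one has higher means of both $c$ and $p$. It therefore offers a higher admission probability and attracts higher qualities. Appendix~\ref{app:lower} gives the proof.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\alpha=\beta$, then $G\le0$, so $\Psi_k=\mu_+$ and $V_k^\sigma=V^0$. In general, splitting \eqref{eq:Psi} at $\Theta_k=e^d\theta_0$ gives
\[
\Psi_k\le\mu_++N\bigl(\tw_k(d\mid z)+e^{-\alpha d}\bigr).
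\]
If ability disperses in relative terms, take $\lambda=\lambda_0$, let $k\to\infty$ and then let $d\to\infty$. This gives $\limsup_k V_k^\sigma\le V^0$. In both cases Proposition~\ref{prop:upper} yields collapse.

Suppose neither condition holds. Since $\tw_k(d\mid z)\le\lceil d/\delta\rceil\,\tw_k(\delta\mid z)$, there is $\eta>0$ with $\E[\tw_k(\delta\mid Z)]\ge\eta$ along a subsequence. Let $\Phi$ be the standard normal distribution function, let $\hat x(z)$ be the least conditional median of $X$, and take
\[
v(z,x)=\Phi(z)+K\operatorname{sgn}(x-\hat x(z)).
\]
Then $m=\Phi$ and $\E[(v-m)_+\mid z]=K/2$. For $\lambda\in[0,1]$, the expression minimized in Proposition~\ref{prop:lower} is at least $V^0+\Delta K\eta/2-2$ along the subsequence. For other $\lambda$, it is at least $\min\{J(0),J(1)\}>V^0$. Collapse therefore fails for large $K$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:upper}}

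Fix $R,D>0$ and put
\begin{align*}
\varepsilon&\triangleq\frac{6LR}{D}+2\omega_k(D\mid z),\\
e_k&\triangleq\E\bigl[(|w|+1)\bigl((1+\gamma)\varepsilon+2\cdot\ind{|X|\ge R}\bigr)\mid z\bigr].
\end{align*}
Call an error \emph{negligible} if its mean over $Z$ tends to zero, uniformly for bounded $\lambda$, when $k\to\infty$, then $D\to\infty$, and then $R\to\infty$. The error $e_k$ is negligible because $v$ is integrable and $\omega_k(D\mid Z)$ is bounded and vanishes in probability.

The following three lemmas hold for every mechanism and almost every group.

\begin{lemma}[Cross-quality comparison]\label{lem:compare}
For $x,x'\in[-R,R]$,
\[
|\bar B(x)-\bar B(x')|\le\varepsilon,\qquad|\bar H(x)-\bar H(x')|\le\gamma\varepsilon.
\]
\end{lemma}

Let $x_0$ be the point of $[-R,R]$ nearest to $\inf\{x:v(z,x)>\lambda+\sigma\}$. For $|X|<R$, we have $w>\sigma$ when $X>x_0$ and $w\le\sigma$ when $X<x_0$.

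\begin{lemma}[Reduction to two qualities]\label{lem:two}
There are $-R\le x_2\le x_1\le R$ such that
\[
\cL\le\mu\bar B(x_1)+P\bar C(x_1)-N\bar C(x_2)+e_k.
\]
\end{lemma}

\begin{lemma}[One hurdle suffices]\label{lem:hurdle}
For every $x$, $\ \mu\bar A(x)+G\bar C(x)\le\Psi_k(z,\lambda)$.
\end{lemma}

The elasticity bounds and Lemma~\ref{lem:compare} give
\[
\bar C(x_2)\ge\frac{\bar H(x_2)}\beta\ge\frac{\bar H(x_1)-\gamma\varepsilon}\beta\ge\frac\alpha\beta\,\bar C(x_1)-\gamma\varepsilon.
\]
Since $P-(\alpha/\beta)N=\mu+G$ and $N\gamma\varepsilon\le e_k$, Lemmas~\ref{lem:two} and~\ref{lem:hurdle} imply
\[
\cL\le\mu\bar A(x_1)+G\bar C(x_1)+2e_k\le\Psi_k+2e_k.
\]
The value of a feasible mechanism equals $\lambda\rho+\E[\cL(Z,\lambda)]$ for every $\lambda$. Choose $\lambda_k$ within $1/k$ of attaining $V_k^\sigma$. Because $\mu_+\le\Psi_k\le\E[|w|\mid z]$, we have $J(\lambda_k)\le\E|v|+1$, so the $\lambda_k$ are bounded. The error is negligible, and the proposition follows. It remains to prove the lemmas.

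\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Imitation across qualities gives
\begin{equation}\label{eq:lip}
|B(x,\theta)-B(x',\theta)|\le2LR/\theta.
\end{equation}
Splitting at $\Theta_k=D$ yields $|\bar B(x)-\bar B(x')|\le2LR/D+\omega_k(D\mid z)$.

By Assumption~\ref{ass:cost}, $t^{-\gamma}h(tu)$ is nonincreasing in $t>0$. Integrating $\frac d{dt}c(tu)=h(tu)/t$ therefore gives
\[
c(u)-c(tu)\ge h(u)\,\frac{1-t^\gamma}\gamma\qquad\text{for all }t>0.
\]
Define $M\triangleq B+H/\gamma$, so that $0\le M\le A\le1$. Let $(x,\theta')$ imitate $(x,\theta)$, and apply the last inequality with $t=\theta/\theta'$. The result is
\[
\theta'^\gamma B(x,\theta')-\theta^\gamma B(x,\theta)\ge M(x,\theta)(\theta'^\gamma-\theta^\gamma).
\]
Using this in both directions shows that, for $\theta<\theta'$,
\[
M(x,\theta)\le\frac{\theta'^\gamma B(x,\theta')-\theta^\gamma B(x,\theta)}{\theta'^\gamma-\theta^\gamma}\le M(x,\theta').
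\]
In particular, $M$ is nondecreasing in ability. We have $\theta'^\gamma-\theta^\gamma\ge\theta'^{\gamma-1}(\theta'-\theta)$. By \eqref{eq:lip}, replacing $x$ with $x'$ thus changes the middle term by at most $4LR/(\theta'-\theta)$. Hence
\[
M(x,\theta)\le M(x',\theta+D)+4LR/D.
\]
For each $y\in[0,1]$, the set of $\theta$ with $M(x',\theta)\le y<M(x',\theta+D)$ lies in an interval of length $D$. Integrating over $y$ gives $\E[M(x',\Theta_k+D)-M(x',\Theta_k)\mid z]\le\omega_k(D\mid z)$. By symmetry,
\[
|\bar M(x)-\bar M(x')|\le4LR/D+\omega_k(D\mid z).
\]
The claim follows from $\bar H=\gamma(\bar M-\bar B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Choose $x_1$ within $\varepsilon$ of maximizing $\bar C$ on $[x_0,R]$, and $x_2$ within $\varepsilon$ of minimizing it on $[-R,x_0]$. Compare the last integrand in \eqref{eq:L} with
\[
w\bar B(x_1)+(w-\sigma)_+\bar C(x_1)-(w-\sigma)_-\bar C(x_2).
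\]
When $|X|<R$, it exceeds this expression by at most $2(|w|+1)\varepsilon$, by Lemma~\ref{lem:compare}. Otherwise it exceeds it by at most $2(|w|+1)$. Now take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hurdle}]
If $G\le0$ or $\mu+G\le0$, then $\mu A+GC\le\mu_+\le\Psi_k$. Assume that both are positive, and write $\mu A+GC=(\mu+G)A-GB$.

Fix $x$, index ability by $\tau=\theta^\alpha$, and put $F(\tau)=\tau B(\tau)\ge0$. For $u\in[0,1]^n$ and $t\le1$, we have $c(tu)\le t^\alpha c(u)$. Imitation of a lower ability therefore gives
\begin{equation}\label{eq:down}
F(\tau')\ge F(\tau)+A(\tau)(\tau'-\tau)\qquad(\tau'\ge\tau).
\end{equation}
Let $A^*(\tau)=\sup_{t\le\tau}A(t)$. For a finite set $T$, let $A_T(\tau)$ be the maximum of $A$ on $T\cap(0,\tau]$, or zero if that set is empty. Summing \eqref{eq:down} along the jump points of $A_T$ gives $F(\tau)\ge\int_0^\tau A_T$. Let $T$ increase to a countable set that contains a maximizing sequence for $A$ on $(0,t]$ for each rational $t>0$. Then $A_T\uparrow A^*$ at every continuity point of $A^*$, so $F(\tau)\ge\int_0^\tau A^*$.

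For $y\in(0,1)$, put $\tau_y=\inf\{\tau:A^*(\tau)>y\}\in[0,\infty]$. Then
\[
A(\tau)\le\int_0^1\ind{\tau\ge\tau_y}\,dy,\qquad B(\tau)\ge\int_0^1(1-\tau_y/\tau)_+\,dy.
\]
Consequently,
\[
(\mu+G)A-GB\le\int_0^1\bigl(\mu+G\tau_y/\tau\bigr)\ind{\tau\ge\tau_y}\,dy.
\]
For each $y$, the mean of the integrand over ability is at most $\Psi_k$.
\end{proof}

\subsection{Location--scale growth}

\citet{QY} model technological progress by $\Theta_k=\ell_k+s_k\Theta$, where $\ell_k\ge0$, $s_k\to\infty$, and the reference distribution of $(Z,X,\Theta)$ is fixed. They show that this family satisfies Assumption~\ref{ass:anti}. Let $\tw(d\mid z)$ be the concentration function of $\log\Theta$.

\begin{corollary}[Only power costs force collapse]\label{cor:ls}
Under location--scale growth, collapse occurs for every $v$ if and only if $\alpha=\beta$. Moreover, suppose $\alpha<\beta$ and that $\E[(v-m)_+\mid z]$ and $\tw(1\mid z)$ are bounded away from zero near $z_0$. Then $\liminf_kW_k^0>V^0$.
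\end{corollary}

\begin{proof}
The map $\log\Theta\mapsto\log(\ell_k+s_k\Theta)$ is $1$-Lipschitz, so $\tw_k\ge\tw>0$. Ability therefore does not disperse in relative terms, and Theorem~\ref{thm:dichotomy} gives the first claim. Under the additional conditions, $\xi_k$ is bounded away from zero near $z_0$, uniformly in $k$. For $\lambda$ close to $\lambda_0$, the expectation in Proposition~\ref{prop:lower} is then bounded away from zero when $\sigma=0$. For all other $\lambda$, so is $J(\lambda)-V^0$.
\end{proof}

The second claim applies, for instance, to the one-task illustration of \citet{QY} with $c(u)=(u^2+u^4)/2$. In that economy the private employer's gain vanishes under every sequence of rules, but stays bounded away from zero when requirements can be random.

\section{First-Order Optimality: Two-Format Screening}

We now show that a rule with no random requirements attains the elasticity bound.

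\begin{assumption}[Two formats]\label{ass:formats}
$\alpha<\beta$, $c_1(u)=u^\alpha$ and $c_2(u)=u^\beta$ on $[0,1]$, and $\kappa_2<(\alpha/\beta)^{1/\beta}\kappa_1$.
\end{assumption}

Other tasks may be present, with elasticities in $[\alpha,\beta]$. Since $(\alpha/\beta)^{1/\beta}\ge e^{-1/e}$, the condition on loadings holds whenever $\kappa_2\le0.69\,\kappa_1$. In particular, the second task may be a pure ordeal that is unrelated to quality.

\subsection{Two-format screening}

For each group, the employer picks a quality threshold $x_0$ and a difficulty $\theta_0>0$. Each applicant may use one of two formats.
\begin{itemize}
\item \textbf{Hurdle.} The report $r_1=\kappa_1x_0+\theta_0$ on task 1 earns certain admission.
\item \textbf{Schedule.} For each $y\in(0,1]$, the report $r_2=\kappa_2x_0+\phi(y)$ on task 2 earns admission with probability $1-(1-\alpha/\beta)y$, where
\[
\phi(y)\triangleq\theta_0(\alpha/\beta)^{1/\beta}\,y^{1/\beta-1/\alpha}.
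\]
\end{itemize}
Higher reports on the schedule earn higher probabilities, ranging from $\alpha/\beta$ toward one. We also allow $\theta_0=0$ and $\theta_0=\infty$, which mean direct admission and rejection of the whole group.

\begin{proposition}[Exact sorting]\label{prop:sort}
Let Assumption~\ref{ass:formats} hold and let $0<\theta_0<\infty$. Whatever her ability, an applicant with $x>x_0$ never uses the schedule, and an applicant with $x<x_0$ never uses the hurdle.
\end{proposition}

Sorting holds in every finite market and requires no distributional assumption.

\begin{proof}
Efforts above one are never supplied, so we may compute with power costs on all of $[0,\infty)$. For $\zeta\ge0$, put $y'=(\zeta\theta_0/\theta)^\alpha$. The weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\Bigl(1-\frac\alpha\beta\Bigr)y+\Bigl(\frac{\zeta\phi(y)}\theta\Bigr)^{\beta}
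=\Bigl(1-\frac\alpha\beta\Bigr)y+\frac\alpha\beta\,y\Bigl(\frac{y'}y\Bigr)^{\beta/\alpha}\ge y',
\end{equation}
with equality exactly when $y=y'$.

Let $d=x-x_0$ and take $\zeta=(1-\kappa_1d/\theta_0)_+$. The hurdle then pays $1-y'$, while contract $y$ of the schedule pays
\[
1-\Bigl(1-\frac\alpha\beta\Bigr)y-\Bigl(\frac{(\phi(y)-\kappa_2d)_+}\theta\Bigr)^\beta.
\]
Assumption~\ref{ass:formats} gives $\kappa_2/\phi(y)\le\kappa_2/\phi(1)<\kappa_1/\theta_0$.

If $d>0$, it follows that $(\phi(y)-\kappa_2d)_+\ge\zeta\phi(y)$, strictly unless $\zeta=0$. When $\zeta=0$, inequality \eqref{eq:amgm} is strict. Every contract of the schedule is thus strictly worse than the hurdle.

If $d<0$, then $\phi(y)-\kappa_2d<\zeta\phi(y)$. The hurdle is acceptable only if $y'\le1$. In that case the schedule contains the contract $y=y'$, which pays strictly more than $1-y'$.
\end{proof}

\subsection{The optimal value}

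\begin{theorem}[Optimality of two-format screening]\label{thm:formats}
Under Assumption~\ref{ass:formats}, for either objective,
\[
W_k^\sigma=V_k^\sigma+o(1).
\]
There is a feasible sequence of two-format rules whose values are $W_k^\sigma-o(1)$.
\end{theorem}

No restriction beyond Assumptions~\ref{ass:types} and~\ref{ass:anti} is placed on the ability distributions. The optimal quality threshold is where match value crosses $\lambda+\sigma$, and the optimal difficulty solves the one-dimensional problem \eqref{eq:Psi}.

\begin{proof}
By Proposition~\ref{prop:upper}, it suffices to attain $V_k^\sigma-o(1)$. Fix $\lambda$ and a group. Take the threshold $x_0$ defined before Lemma~\ref{lem:two} and any $\theta_0\in(0,\infty)$. Put
\[
Y=(\theta_0/\Theta_k)^\alpha\,\ind{\Theta_k\ge\theta_0},\qquad
\bar Y=\E[Y\mid z],\qquad b=\Pr\{\Theta_k\ge\theta_0\mid z\}-\bar Y.
\]
Consider separately the menu that contains only the hurdle and the menu that contains only the schedule. By \eqref{eq:amgm} with $\zeta=1$, an applicant of quality $x_0$ withdraws from either menu if $\theta<\theta_0$. If $\theta>\theta_0$, she obtains utility $1-(\theta_0/\theta)^\alpha$ from either, choosing $y=(\theta_0/\theta)^\alpha$ on the schedule. Hence $\bar B(x_0)=b$ in both menus. Her average cost is $\bar Y$ in the first and $(\alpha/\beta)\bar Y$ in the second.

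We have $C=H/\alpha$ in the first menu and $C=H/\beta$ in the second. Lemma~\ref{lem:compare}, applied to each menu, shows that every quality in $[-R,R]$ has $\bar B$ within $\varepsilon$, and $\bar C$ within $\gamma\varepsilon$, of these values. By Proposition~\ref{prop:sort}, qualities above $x_0$ behave as in the first menu and qualities below $x_0$ behave as in the second. Substitution in \eqref{eq:L} gives
\[
\cL\ge\mu b+\Bigl(P-\frac\alpha\beta N\Bigr)\bar Y-e_k
=\mu\Pr\{\Theta_k\ge\theta_0\mid z\}+G\bar Y-e_k.
\]
This is the objective in \eqref{eq:Psi}, less $e_k$. The bound also holds for $\theta_0\in\{0,\infty\}$. The objective is continuous on $(0,\infty)$, so we can choose $\theta_0(z)$ measurably from the rationals and $\infty$ to come within $1/k$ of $\Psi_k$. Lemma~\ref{lem:capacity}, applied to the class of two-format rules, completes the proof.
\end{proof}

\subsection{An illustration of two-format screening}

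Take the match values used as an illustration by \citet{QY}: $Z\sim N(0,1)$ and $X\sim\operatorname{Unif}[0,1]$ are independent, $v=\Phi(z)+4x$, and $\rho=1/2$. Hiring on observables yields $11/8$, and observing $X$ would yield $169/96\approx1.760$. Let $\sigma=0$, $c_1=u^2$, $c_2=u^4$ and $\kappa_2<2^{-1/4}\kappa_1$. By Theorem~\ref{thm:dichotomy}, either task alone yields $11/8$ in the limit under every mechanism.

Suppose growth is location--scale with $\ell_k/s_k\to\infty$. Then $\Psi_k\to\max\{0,\mu,\mu+G\}$. For $|\mu|\le2$, we have $P=(2+\mu)^2/8$ and $N=(2-\mu)^2/8$, so this limit is $(\mu^2+12\mu+4)_+/16$. The minimizing price is $\lambda=9-\sqrt{40}$, and $W_k^0\to1.5015\ldots$ The two formats together recover about $33\%$ of the gain from observing $X$. As $\alpha/\beta\to0$, we have $\mu+G\to\E[w_+\mid z]$, and the recovered share tends to one.

\begin{remark}[Scope]
The social planner gains only from groups with $G>0$, so match values must vary enough relative to an applicant's benefit from admission. Our constructions also use the assumption, shared with \citet{QY}, that this benefit is the same for all applicants. By \eqref{eq:lip}, the incentives that sort qualities are of order $1/\theta$ in every mechanism. The limiting gains should therefore not be expected to survive a fixed amount of continuously distributed private variation in the benefit.
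\end{remark}

\section{The Value of Reports under Common Improvements}

We finally drop Assumption~\ref{ass:formats}. Say that \emph{common improvements dominate} if $\Theta_k/\vartheta_k(Z)\to1$ in probability for some measurable functions $\vartheta_k>0$. This holds under location--scale growth with $\ell_k/s_k\to\infty$.

Let $\mathcal K\subset\mathbb R^3$ be the convex hull of $\{(c(u),h(u),p(u)):u\ge0,\ c(u)\le1\}$. Let $\mathcal F$ be the set of triples $(b,C_1,C_2)$ for which there are $h_0$, $p_1$ and $p_2$ with
\begin{equation}\label{eq:F}
(C_j,h_0,p_j)\in\mathcal K\ \ (j=1,2),\qquad p_1\ge p_2,\qquad0\le b\le1-\max\{C_1,C_2\}.
\end{equation}
Both sets are compact and convex. The conditions in \eqref{eq:F} describe two tracks with the same utility $b$ and the same return to ability, the first of which is more attractive to high qualities. Define
\[
\Psi_\infty(z,\lambda)\triangleq\max_{(b,C_1,C_2)\in\mathcal F}\{\mu b+PC_1-NC_2\}.
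\]

\begin{theorem}[Limiting value for every technology]\label{thm:common}
If common improvements dominate, then
\[
\lim_{k\to\infty}W_k^\sigma=\inf_\lambda\{\lambda\rho+\E[\Psi_\infty(Z,\lambda)]\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:common}. It shows that two tracks of lotteries in each group suffice. For one task, the program often has an explicit solution.

\begin{corollary}[One task]\label{cor:one}
Let $n=1$, and suppose the elasticity of $c$ on $(0,1]$ is largest at $u=1$. Then
\[
\Psi_\infty=\max_{0\le u\le1}\Bigl\{\mu_+(1-c(u))+Pc(u)-N\,\frac{uc'(u)}{c'(1)}\Bigr\}.
\]
\end{corollary}

\begin{proof}
Here $\beta=c'(1)$. On $\mathcal F$ we have $\mu b\le\mu_+(1-C_1)$ and $C_2\ge h_0/\beta$. The resulting bound is affine in $(C_1,h_0)$, which gives the inequality ``$\le$''. Conversely, let track 1 require effort $u$ with certainty. Let track 2 require effort one with probability $h(u)/\beta$, and no effort otherwise. Both tracks have $h_0=h(u)$. Moreover, $C_2=h(u)/\beta\le c(u)$ and $p_2=\kappa_1uc'(u)\le p_1$. Take $b=1-c(u)$ if $\mu>0$, and $b=0$ otherwise.
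\end{proof}

Thus strong applicants choose a moderate requirement with certainty, while weak applicants choose a chance of a very demanding one. When neither Assumption~\ref{ass:formats} holds nor common improvements dominate, Theorem~\ref{thm:dichotomy} still decides whether collapse occurs for all match values. If it does not, we have only the bounds of Propositions~\ref{prop:upper} and~\ref{prop:lower}, and the exact value remains open.

\appendix
\section{Notation table}

\begin{center}\small
\begin{tabular}{@{}lp{0.72\textwidth}@{}}
\toprule
Symbol & Meaning\\
\midrule
$c$, $h$, $p$ & Cost, return to log ability, and scaled return to quality.\\
$\alpha$, $\beta$ & Smallest and largest elasticities of cost.\\
$A$, $B$, $C$, $H$, $S$ & Admission probability, utility, and expected $c$, $h$, $p$; bars average over ability.\\
$w$, $\mu$ & Match value net of the price $\lambda$, and its group mean.\\
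$P$, $N$, $G$ & Group means of $(w-\sigma)_+$ and $(w-\sigma)_-$; $G=(1-\alpha/\beta)N-\sigma$.\\
$\omega_k$, $\tw_k$ & Concentration functions of $\Theta_k$ and $\log\Theta_k$.\\
$V^0$, $W_k^\sigma$, $V_k^\sigma$ & Value without reports, optimal value, and elasticity bound.\\
\bottomrule
\end{tabular}
\end{center}

\section{Omitted proofs}

\subsection{Two tracks of lotteries}

A \emph{strict design} $(b,\nu_1,\nu_2)$ consists of a number $b$ and two finitely supported probability measures on $\{u\ge0:c(u)<1\}$. Writing $C_j=\int c\,d\nu_j$, we require
\[
\int h\,d\nu_1=\int h\,d\nu_2=:h_0>0,\qquad\int p\,d\nu_1>\int p\,d\nu_2,\qquad0<b<1-\max_jC_j.
\]
Fix $x_0\in\mathbb R$, $\theta_0>0$ and a small $\delta>0$. For $j\in\{1,2\}$ and $t'\in[0,\delta]$, the lottery $(j,t')$ draws $u$ from $\nu_j$. It requires $r_i=\kappa_ix_0+\theta_0e^{t'}u_i$ on the tasks with $u_i>0$ and skips the others. It admits with probability
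\[
c(u)+(1-c(u))\,\frac{b+h_0t'}{1-C_j},
\]
which is less than one for small $\delta$. The lotteries with a given $j$ form \emph{track $j$}. The \emph{box} is the set of types with $|x-x_0|\le\delta\theta_0$ and $\theta=\theta_0e^t$ for some $t\in[0,\delta]$.

\begin{lemma}[Sorting between tracks]\label{lem:tracks}
For all sufficiently small $\delta$, with a bound that depends only on the strict design, the following hold in the box.
\begin{enumerate}
\item Every contract gives a positive payoff. Lottery $(j,t')$ yields $A=b+C_j+h_0t'$, and its cost tends to $C_j$ uniformly as $\delta\to0$.
\item If $x=x_0$, the best payoff on either track is $b+h_0t$, attained at $t'=t$.
\item If $x>x_0$, lottery $(1,t)$ pays strictly more than $b$ and than every lottery on track 2. If $x<x_0$, lottery $(2,t)$ pays strictly more than every lottery on track 1.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=(x-x_0)/\theta$, so that $|a|\le\delta$. Actual efforts are $(u_ie^{t'-t}-\kappa_ia)_+$ on the required tasks, and they converge uniformly to $u_i$ as $\delta\to0$. The payoff from a contract thus converges to $(1-c(u))b/(1-C_j)>0$. This gives the first claim. The payoff from lottery $(j,t')$ is then
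\[
f_j(t',t,a)=b+h_0t'+C_j-\int\sum_{i:u_i>0}c_i(u_ie^{t'-t}-\kappa_ia)\,d\nu_j.
\]
At $a=0$, its derivative in $t'$ is $h_0-\int h(e^{t'-t}u)\,d\nu_j$. This has the sign of $t-t'$, which gives the second claim.

As $\delta\to0$, $\partial_af_j$ converges uniformly to $\int p\,d\nu_j$. Let $\hat p>0$ be the midpoint of these two limits. For small $\delta$ we have $\partial_af_1>\hat p>\partial_af_2$ throughout. For $a>0$ and every $t'$, the second claim now gives
\[
f_1(t,t,a)>b+h_0t+a\hat p>f_2(t',t,a).
\]
For $a<0$, the same inequalities hold with $f_1$ and $f_2$ exchanged.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

We first construct a strict design. The functions $c$, $h$ and $p$ are linearly independent on $\{0<c(u)<1\}$. Indeed, along the first axis $p/c\ge\kappa_1/u_1\to\infty$ as $u_1\to0$, whereas $h/c\le\beta$. A linear relation therefore cannot involve $p$, and a relation between $c$ and $h$ would force $\alpha=\beta$. Hence there is a finitely supported signed measure $\nu$ on this set with
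\[
\int c\,d\nu=1,\qquad\int h\,d\nu=0,\qquad\int p\,d\nu=1.
\]
Multiply its positive and negative parts by a common small constant, and place the remaining mass at $u=0$. This gives $\nu_1$ and $\nu_2$. Choose the constant so that each puts mass at most $\eta$ on nonzero efforts, where
\[
\eta<\min\{\kappa_1/(2L),\ 1/(4\beta)\}.
\]
With $b=1/4$, this is a strict design. Put $\Delta=(C_1-C_2)/2>0$. Take $\delta$ small enough for Lemma~\ref{lem:tracks}, with $h_0\delta\le\Delta$, and set $\theta_1=\theta_0e^\delta$.

To control applicants outside the box, we add two options to the tracks. The \emph{free option} admits with probability $b$ and requires no report. The \emph{top option} admits with certainty after the report $r_1=\kappa_1x_0+\theta_1\hat u$, where $c_1(\hat u)=1-b-h_0\delta$. Shrinking $\delta$ if necessary, the cost of the top option lies in $[1/2,1)$ throughout the box.

In the box, the payoff of the top option has derivatives at least $\kappa_1/(2\theta)$ in $x$ and $1/(2\theta)$ in $\theta$. The corresponding derivatives for any lottery are at most $\eta L/\theta$ and $\eta\beta/\theta$. The advantage of the top option over each lottery is therefore strictly increasing in both $x$ and $\theta$. At $(x_0,\theta_1)$, the top option ties with $(1,\delta)$ and $(2,\delta)$, which are the best lotteries there.

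Now compare two applicants with the same ability $\theta$ and with qualities $x'<x_0<x$ within $\delta\theta_0$ of $x_0$.
\begin{itemize}
\item Suppose $\theta>\theta_1$. Quality $x$ strictly prefers the top option at $\theta_1$. Raising ability to $\theta$ increases its payoff by at least $(1-\theta_1/\theta)/2$, since $c(su)\le sc(u)$ for $s\le1$. It increases the payoff of a lottery by at most $\eta\beta(1-\theta_1/\theta)$, since $c(u)-c(su)\le(1-s)h(u)$. Hence $A(x,\theta)=1\ge A(x',\theta)$.
\item Suppose $\theta_0\le\theta\le\theta_1$. By Lemma~\ref{lem:tracks}, quality $x$ uses track 1 or the top option, so $A(x,\theta)\ge b+C_1$. Quality $x'$ strictly prefers $(2,\delta)$ to the top option, so she uses track 2 or the free option. Hence $A(x',\theta)\le b+C_2+h_0\delta\le A(x,\theta)-\Delta$.
\item Suppose $\theta<\theta_0$. At $(x_0,\theta_0)$, every lottery pays at most $b$ and the top option pays less than $b$. Each lottery includes a contract with positive effort and positive payoff there. Every option other than the free one therefore pays $(x',\theta)$ strictly less than $b$, even if she may withdraw. Hence $A(x',\theta)=b\le B(x,\theta)\le A(x,\theta)$.
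\end{itemize}
Averaging over ability gives
\begin{equation}\label{eq:gap}
\bar A(x)-\bar A(x')\ge\Delta\pi,\qquad\pi\triangleq\Pr\{\theta_0\le\Theta_k\le\theta_1\mid z\}.
\end{equation}

Fix $R$. In group $z$, let $x_0$ be the point of $[-R,R]$ nearest to $\inf\{x:v(z,x)>m(z)\}$. Choose a rational $\theta_0\ge2R/\delta$ measurably, within $1/k$ of maximizing $\pi$ on that range. Windows that start below $2R/\delta$ lie in $[0,2Re^\delta/\delta]$, so
\[
\pi\ge\tw_k(\delta\mid z)-\omega_k(2Re^\delta/\delta\mid z)-1/k.
\]
Every quality in $[-R,R]$ is within $\delta\theta_0$ of $x_0$. Let $\hat a$ be the supremum of $\bar A$ on $[x_0-\delta\theta_0,x_0)$. By \eqref{eq:gap},
\begin{align*}
\E[(v-m)A\mid z]&=\E[(v-m)(\bar A(X)-\hat a)\mid z]\\
&\ge\Delta\pi\,\E[(v-m)_+\mid z]-2\E[|v-m|\ind{|X|\ge R}\mid z].
\end{align*}
Since $\mu\E[A\mid z]\ge\mu_+-|\mu|$ and $C\le1$, we obtain $\cL\ge\mu_++\xi_k(z)-|\mu|-\sigma$ up to a negligible error. Use this menu in the groups where $\xi_k(z)>|\mu|+\sigma$. Elsewhere obtain $\mu_+$ without reports. Lemma~\ref{lem:capacity}, applied to all mechanisms, gives the proposition.\qed

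\subsection{Proof of Theorem~\ref{thm:common}}\label{app:common}

\paragraph{Upper bound.}
Take any mechanism and the qualities $x_1\ge x_2$ of Lemma~\ref{lem:two}. We show that $(\bar B(x_1),\bar C(x_1),\bar C(x_2))$ nearly satisfies \eqref{eq:F}.

Each triple $(\bar C(x_j),\bar H(x_j),\bar S(x_j))$ is an average of points of $\mathcal K$, and so belongs to $\mathcal K$. Lemma~\ref{lem:compare} gives
\[
|\bar H(x_1)-\bar H(x_2)|\le\gamma\varepsilon,\qquad
0\le\bar B(x_1)\le1-\max_j\bar C(x_j)+\varepsilon.
\]
For the remaining condition, suppose $x_1>x_2$ and put $a=(x_1-x_2)/\theta$. Each $c_i'$ is uniformly continuous on $\mathbb R$. Mutual imitation therefore gives
\[
a\bigl(S(x_2,\theta)-\chi(a)\bigr)\le B(x_1,\theta)-B(x_2,\theta)\le a\bigl(S(x_1,\theta)+\chi(a)\bigr),
\]
where $\chi$ is a nondecreasing function that depends only on the technology and satisfies $\chi(0+)=0$. Since $0\le S\le L$, it follows that
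\[
\bar S(x_1)\ge\bar S(x_2)-2\chi(2R/D)-L\omega_k(D\mid z).
\]
This also holds when $x_1=x_2$.

By compactness, the distance from $(\bar B(x_1),\bar C(x_1),\bar C(x_2))$ to $\mathcal F$ tends to zero with these violations, uniformly over mechanisms. The distance is also bounded. Lemma~\ref{lem:two} thus gives $\cL\le\Psi_\infty$ up to a negligible error. Hence $\limsup_kW_k^\sigma\le\lambda\rho+\E[\Psi_\infty(Z,\lambda)]$ for every $\lambda$.

\paragraph{Lower bound.}
The triples $(b,C_1,C_2)$ of strict designs are dense in $\mathcal F$. To see this, note first that a strict design exists. Take efforts $0<u<u'<1$ on task 1. Let $\nu_1$ be the point mass at $u$, and let $\nu_2$ put mass $h(u)/h(u')$ at $u'$ and the rest at zero. The means of $p$ are $\kappa_1h(u)/u>\kappa_1h(u)/u'$, and any small $b>0$ will do.

By Carath\'eodory's theorem, every point of $\mathcal F$ is generated by finitely supported measures. Mixing in a small amount of a strict design makes $h_0$ positive and the inequalities in \eqref{eq:F} strict. Next shrink all efforts slightly, so that $c(u)<1$ on the supports. Finally, restore equal means of $h$ by mixing the measure with the larger mean with the point mass at zero. All these changes can be arbitrarily small, which proves density.

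Fix $\eta>0$ and choose finitely many strict designs whose triples are $\eta$-dense in $\mathcal F$. Choose $\delta$ so that Lemma~\ref{lem:tracks} applies to all of them, and so that in the box every lottery on track $j$ has $(B,C)$ within $\eta$ of $(b,C_j)$. Given $\lambda$, offer each group the two tracks of the design that maximizes $\mu b+PC_1-NC_2$. Use $\theta_0=e^{-\delta/2}\vartheta_k(z)$ and the threshold $x_0$ defined before Lemma~\ref{lem:two}.

Assumption~\ref{ass:anti} implies $\Theta_k\to\infty$ in probability, so $\vartheta_k(Z)\to\infty$ in probability. The probability that an applicant has $|X|<R$ and lies outside the box therefore tends to zero, uniformly in $\lambda$. Inside the box, qualities above $x_0$ use track 1 and qualities below $x_0$ use track 2. Substitution in \eqref{eq:L} gives
\[
\cL\ge\Psi_\infty-4\eta\,\E[|w|+1\mid z]
\]
up to a negligible error. Apply Lemma~\ref{lem:capacity} to all mechanisms and let $\eta\to0$.\qed

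\end{document}
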